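\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,xspace,tikz}
\usetikzlibrary{arrows.meta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FO}{\textup{FO}\xspace}
\newcommand{\LTL}{\textup{LTL}\xspace}
\newcommand{\cosafeLTL}{\textup{coSafeLTL}\xspace}
\newcommand{\CTLsf}{\ensuremath{\mathrm{CTL}^*_f}\xspace}
\newcommand{\PolCTLs}{\ensuremath{\mathrm{CTL}^*_\pm}\xspace}
\newcommand{\PolPCTL}{\ensuremath{\mathrm{PastCTL}_\pm}\xspace}
\newcommand{\PHTA}{\ensuremath{\mathrm{HTA}_\pm}\xspace}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\exit}{\mathit{exit}}
\newcommand{\side}{\mathit{side}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathsf{D}}
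\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}
\newcommand{\sSi}{\mathbin{\widehat{\mathsf{S}}}}
\newcommand{\op}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title[Automata for first-order logic over infinite trees: a short proof]
{A short proof of the automaton-based characterisations of first-order logic over infinite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benerecetti, Della Monica, Matteo, Mogavero and Puppis showed that First-Order
Logic (\FO) over unordered infinite trees is as expressive as two classes of
polarised hesitant tree automata and three branching-time temporal logics. Their
proof builds on two earlier expressive completeness theorems for trees and on
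the theory of safety $\omega$-languages. We give a short, effective proof of all
these equivalences, including the two earlier theorems. Its only external
ingredient is the classical characterisation of \FO over finite words.
Quantifiers are eliminated one at a time by a structural induction. Past
operators are handled by ranking the runs of a word automaton by age. Both
classes of tree automata are analysed with one lemma on finite paths.
\end{abstract}

\maketitle

\section{Introduction}

A characterisation theorem describes the properties definable in a logic by
means of a formalism of a different kind. In the linear-time setting, the model
result is that \emph{First-Order Logic} (\FO), \emph{Linear Temporal Logic}
(\LTL) and \emph{counter-free automata} define the same languages of finite
words~\cite{Sch65,Kam68,MP71}. A branching-time counterpart was recently
obtained by Benerecetti, Della Monica, Matteo, Mogavero and
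Puppis~\cite{BDM26a}, using \emph{polarised hesitant tree automata} (\PHTA).
Their main result, summarised in Figure~1 of their paper, is the following. All
the terms are defined below.

\begin{thm}[\cite{BDM26a}]\label{thm:main}
Over unranked, unordered, finitely branching, leafless trees, the following
formalisms define the same languages, with effective translations: \FO, \CTLsf,
\PolCTLs, \PolPCTL, two-way linear \PHTA, and counter-free visible \PHTA.
\end{thm}

The proof in~\cite{BDM26a} matches each class of automata with a temporal logic.
To reach \FO, it then invokes two separate theorems. One is Schlingloff's
expressive completeness theorem for \PolPCTL~\cite{Sch92}. The other is the
equivalence of \FO and \CTLsf~\cite{BBMP23}, obtained by adapting the
composition method of Moller and Rabinovich~\cite{MR03}. The proof also uses two
characterisations of co-safety $\omega$-languages~\cite{Tho88,BLS22}, the
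breakpoint construction~\cite{MH84}, complementation of hesitant
automata~\cite{KVW00}, a normal form from~\cite{BBMP24}, and the theorem on
finite words mentioned above.

In this work, we prove Theorem~\ref{thm:main} from the theorem on finite words
alone. The translations are shown in Figure~\ref{fig:plan}. They rest on three
observations.
\begin{enumerate}
\item If one node of a tree is marked, every \CTLsf formula becomes a
first-order property of the \emph{word} leading from the root to the mark. This
follows by induction on the formula, and it eliminates one first-order
quantifier. No games, types or composition theorem are needed.
\item Start a deterministic word automaton at every node of a branch, and list
the current states of these runs from oldest to youngest, without repetitions.
Past operators can compute the list, and the position of a run in it \emph{never
increases}. A run can therefore be followed by a bounded nest of until
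operators. This replaces Schlingloff's theorem.
\item Acceptance from a component of a polarised automaton depends only on
whether the component can be left along a \emph{finite} path. This replaces the
$\omega$-automata and the complementation theorem.
\end{enumerate}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=Stealth,
 box/.style={draw,rounded corners=2pt,align=center,minimum height=9mm,
             minimum width=20mm,font=\small},
 lab/.style={font=\scriptsize}]
\node[box] (fo) at (0,0) {\FO};
\node[box] (f)  at (6,0) {\CTLsf};
\node[box] (pm) at (10.4,0) {\PolCTLs};
\node[box] (p)  at (6,-2) {\PolPCTL};
\node[box] (tw) at (0,-2) {Two-way linear\\ \PHTA};
\node[box] (cf) at (3,2) {Counter-free visible\\ \PHTA};
\draw[->] (fo) -- node[lab,below]{Thm.~\ref{thm:fo}} (f);
\draw[<->] (f) -- node[lab,below]{Thm.~\ref{thm:nf}} (pm);
\draw[->] (f) -- node[lab,right]{Thm.~\ref{thm:past}} (p);
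\draw[->] (p) -- node[lab,below]{Thm.~\ref{thm:tolin}} (tw);
\draw[->] (tw) -- node[lab,left]{Thm.~\ref{thm:fromlin}} (fo);
\draw[->] (f) -- node[lab,right=5pt]{Thm.~\ref{thm:tovis}} (cf);
\draw[->] (cf) -- node[lab,left=5pt]{Thm.~\ref{thm:fromvis}} (fo);
\end{tikzpicture}
\caption{The translations proved in this paper. The graph is strongly connected,
which gives Theorem~\ref{thm:main}.}
\label{fig:plan}
\end{figure}

\para{Related work.}
The equivalences are due to~\cite{Sch92,BBMP23,BDM26a}; our contribution is the
proof. Decomposing a tree along a path is the idea behind the composition
theorems of Hafer and Thomas~\cite{HT87} and of Moller and
Rabinovich~\cite{MR03}, and treating variables as marks goes back to
B\"uchi~\cite{Buc60}. Temporal operators indexed by word languages appear in the
work of Boja\'nczyk, Straubing and Walukiewicz~\cite{BSW12}, who derive their
completeness for \FO on finite forests from~\cite{MR03}. Lists of merging runs
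with decreasing indices are familiar from the determinisation of
$\omega$-automata~\cite{Cho74,Pit07}. We have not seen them used for expressive
completeness on trees, nor have we seen the induction of Lemma~\ref{lem:spine}.
Lemma~\ref{lem:cosafe} is a theorem of Chang, Manna and Pnueli~\cite{CMP92},
which we reprove in the style of Gabbay's separation~\cite{Gab89} and of the
treatment of reset automata in~\cite{BLS22}. Our two constructions of automata
from formulae are variants of those in~\cite{KVW00,BBMP24,BDM26a}, and reading a
singleton component as an until is standard~\cite{LT00}.

Among neighbouring results, Marx~\cite{Mar05} proved first-order completeness of
an until-based language on ordered trees, and Ford~\cite{For19} bounded \FO
between classes of tree automata. The paper~\cite{BDM26b} characterises full CTL
with past by counter-free hesitant weak automata.

\para{Organisation.}
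Section~\ref{sec:prelim} fixes the notation and states the theorem on words.
Section~\ref{sec:logics} translates \FO into the three temporal logics.
Section~\ref{sec:gta} defines the automata and proves the lemma on finite paths.
Sections~\ref{sec:linear} and~\ref{sec:visible} treat the two classes of
automata, and Section~\ref{sec:discussion} records two by-products.

\section{Preliminaries}\label{sec:prelim}

\para{Words and trees.}
Let $\AP$ be a finite non-empty set of propositions and $\Sigma=2^{\AP}$. Input
trees are rooted, unordered and $\Sigma$-labelled, and each node has a finite,
non-zero number of children. The root is $\varepsilon$. We write $u\le v$ if $u$
is an ancestor of $v$ or $u=v$, and then $[u,v]$ is the path from $u$ to $v$,
both included.

\para{First-order logic.}
\FO has the atomic formulae $x=y$, $x\le y$ and $p(x)$ for $p\in\AP$, Boolean
connectives, and quantification over nodes. On words, variables range over
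positions.

\para{Linear temporal logics.}
\LTL formulae are built from propositions with Boolean connectives, $\X$ (next)
and $\U$ (until). \emph{Pure past} formulae use $\Y$ (yesterday) and $\Si$
(since) instead. The operators $\U$ and $\Si$ are non-strict, $\X\psi$ is false
at the last position of a finite word, and $\Y\psi$ is false at the first
position. We put $\F\psi=\top\U\psi$ and regard release as the dual of $\U$. The
formulae of \cosafeLTL are built from literals with $\land,\lor,\X,\U$.

\para{Tree temporal logics.}
State formulae are evaluated at a node $u$. In all three logics they include the
propositions and are closed under Boolean connectives and the counting
modalities $\D^k$, $k\ge1$. The formula $\D^k\alpha$ says that at least $k$
children of $u$ satisfy $\alpha$; we put $\D^0\alpha=\top$. The logics differ in
their remaining state formulae.
\begin{itemize}
\item \CTLsf has $\E^f\psi$, where $\psi$ is an \LTL formula with state formulae
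as propositions. It says that $\psi$ holds at the start of some finite path
$[u,v]$.
\item \PolCTLs has $\E\psi$, where $\psi$ is built from state formulae with
$\land,\lor,\X,\U$. It says that $\psi$ holds at the start of some infinite path
from $u$.
\item \PolPCTL has $\E\X\alpha$, $\E\Y\alpha$, $\E(\alpha\U\beta)$ and
$\E(\alpha\Si\beta)$, for state formulae $\alpha,\beta$. The first is a synonym
of $\D^1\alpha$. The second says that $u$ has a parent, which satisfies
$\alpha$. The third (resp., fourth) says that some $v\ge u$ (resp., $v\le u$)
satisfies $\beta$, and that $\alpha$ holds at all nodes of $[u,v]$ (resp.,
$[v,u]$) other than $v$.
\end{itemize}
We write $t\models\alpha$ if $\alpha$ holds at the root of $t$. Sentences, state
formulae and automata are \emph{equivalent} if they define the same set of
trees.

\para{Word automata.}
A finite word automaton, possibly nondeterministic, is \emph{counter-free} if,
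whenever $w^n$ labels a path from a state to itself for some $n\ge1$, so does
$w$. Deterministic automata are complete, and $s\cdot w$ is the state reached
from $s$ on $w$. The language of an automaton is the set of \emph{non-empty}
words that it accepts. The following is the only result that we use without
proof.

\begin{thm}[\cite{Sch65,Kam68,MP71}]\label{thm:words}
For a language $K$ of non-empty finite words, the following are effectively
equivalent:
\begin{enumerate}
\item[(a)] $K$ is defined by an \FO sentence;
\item[(b)] $K$ is defined by an \LTL formula, evaluated at the first position;
\item[(c)] $K$ is defined by a pure past formula, evaluated at the last position;
\item[(d)] $K$ is the language of a counter-free automaton;
\item[(e)] $K$ is the language of a deterministic counter-free automaton.
\end{enumerate}
\end{thm}

See~\cite[Theorem~1.1 and Section~11]{DG08} for a modern account that covers
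nondeterministic automata. Item~(c) is the mirror image of~(b).

\begin{rem}\label{rem:reach}
Counter-freeness does not depend on the initial and final states. So, for any
states $s,s'$ of a counter-free automaton, some \FO formula says that the
letters on $[x,y]$ lead from $s$ to $s'$: take the sentence given by~(a) and
restrict its quantifiers to $[x,y]$. This works in words and in trees, and for
any \FO-definable assignment of letters to nodes.
\end{rem}

\section{Temporal logics equivalent to \FO}\label{sec:logics}

We translate \FO into \CTLsf, and \CTLsf into the other two logics. The way back
to \FO will pass through the automata.

\subsection{CTL$^*$ over finite paths}

Let $\vec\beta=(\beta_1,\dots,\beta_m)$ be state formulae. The
\emph{$\vec\beta$-letter} of a node is the set of all $i$ such that $\beta_i$
holds there. The \emph{$\vec\beta$-trace} of a path is the sequence of its
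letters. For an \FO-definable language $K$ over the alphabet
$2^{\{1,\dots,m\}}$, let
\[
  \op{K}\vec\beta\ \text{ hold at }u
  \quad\text{iff}\quad
  \text{the $\vec\beta$-trace of some path $[u,v]$ is in $K$.}
\]
By Theorem~\ref{thm:words}(b), this is just another notation for $\E^f\psi$. We
therefore regard \CTLsf as generated from the propositions by $\neg$, $\lor$,
$\D^k$ and the operators $\op{K}$. For each $K$ we fix a deterministic
counter-free automaton, with state set $S$, initial state $s_0$ and final states
$S_f$. Taking $s\in S$ as the initial state gives an \FO-definable language
$K_s$.

For a proposition $x\notin\AP$, let $t[x\mapsto v]$ be the tree $t$ with $x$
added to the label of the node $v$ only.

\begin{lem}\label{lem:spine}
Given a \CTLsf formula $\alpha$ over $\AP\cup\{x\}$, one can construct \CTLsf
formulae $\vec\gamma$ over $\AP$ and an \FO-definable word language $L$ such
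that, for all $t$ and $v$,
\[
  t[x\mapsto v]\models\alpha
  \quad\text{iff}\quad
  \text{the $\vec\gamma$-trace of $[\varepsilon,v]$ in $t$ belongs to $L$.}
\]
\end{lem}

\begin{proof}
Call $[\varepsilon,v]$ the \emph{spine}. For a formula $\beta$, let
$\beta^\circ$ be $\beta$ with $x$ replaced by $\bot$. The subtree of a node off
the spine does not contain $v$. Hence such a node satisfies $\beta$ in
$t[x\mapsto v]$ iff it satisfies $\beta^\circ$ in $t$.

A \emph{spine formula} is an \FO formula whose variables range over the spine
and whose unary predicates are \CTLsf formulae over $\AP$, evaluated in $t$. We
write $\chi(z+1)$ for ``$z$ is not the last node of the spine, and $\chi$ holds
at the next one''. For $\gamma$ over $\AP$ and $k\ge0$, the spine formula
\[
  \side_k[\gamma](z)\;=\;(\D^{k+1}\gamma)(z)\ \lor\
  \big((\D^{k}\gamma)(z)\land\neg(\gamma(z+1))\big)
\]
says that at least $k$ children of $z$ \emph{off the spine} satisfy $\gamma$.

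By induction on $\alpha$, we construct a spine formula $\alpha^\bullet(z)$,
independent of $t$ and $v$, which says that $z$ satisfies $\alpha$ in
$t[x\mapsto v]$. For $p\in\AP$ we take $p^\bullet(z)=p(z)$, and $x^\bullet(z)$
says that $z$ is last. The translation commutes with Boolean connectives. At
most one child of $z$ is on the spine, so we can take
\[
  (\D^k\beta)^\bullet(z)\;=\;\side_k[\beta^\circ](z)\ \lor\
  \big(\side_{k-1}[\beta^\circ](z)\land\beta^\bullet(z+1)\big).
\]
Finally, consider $\op{K}\vec\beta$. The formulae $\beta_i^\bullet$ define the
$\vec\beta$-letters of $t[x\mapsto v]$ along the spine. By
Remark~\ref{rem:reach}, some spine formula $R_s(z,y)$ says that $z\le y$ and
that the letters on $[z,y]$ lead from $s_0$ to $s$. A finite path from $z$
follows the spine up to some node $y$. There it either stops or leaves the spine
for good. Thus we can take
\[
  (\op{K}\vec\beta)^\bullet(z)\;=\;\exists y\,\Big(
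  \bigvee_{s\in S_f}R_s(z,y)\ \lor\
  \bigvee_{s\in S}\big(R_s(z,y)\land\side_1[\op{K_s}\vec\beta^{\,\circ}](y)\big)
  \Big).
\]
This completes the induction. Let $\vec\gamma$ list the predicates that occur in
$\alpha^\bullet$, and let $L$ be defined by the sentence ``$\alpha^\bullet$
holds at the first position''.
\end{proof}

\begin{thm}\label{thm:fo}
Every \FO sentence can be translated into an equivalent \CTLsf formula.
\end{thm}

\begin{proof}
Treat each free variable as a proposition that marks exactly one node. By
induction, we translate every \FO formula $\varphi$ into a formula that holds at
the root of the marked tree iff $\varphi$ holds. The atoms $p(x)$, $x=y$ and
$x\le y$ become $\E^f\F(x\land p)$, $\E^f\F(x\land y)$ and $\E^f\F(x\land\F y)$.
Boolean connectives are kept. For $\exists x.\,\varphi$, apply
Lemma~\ref{lem:spine} to the translation of $\varphi$, counting the other free
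variables as members of $\AP$, and take $\op{L}\vec\gamma$.
\end{proof}

\subsection{Polarised PastCTL}

At the root, $\op{K}\vec\beta$ is easy to express with past operators: go to the
end of the path and check $K$ backwards. At other nodes this fails, because a
past formula does not know where the path began. The next proof shows that it is
enough to remember one number, which can only decrease.

\begin{thm}\label{thm:past}
Every \CTLsf formula can be translated into a \PolPCTL formula that holds at the
same nodes of every tree.
\end{thm}

\begin{proof}
By induction, it suffices to express $\op{K}\vec\beta$ when the $\beta_i$ are in
\PolPCTL. Let $a(u)$ be the $\vec\beta$-letter of $u$. For $w\le u$, let
$s(w,u)$ be the state reached from $s_0$ on the letters from $w$ included to $u$
excluded. In particular, $s(u,u)=s_0$. List the states $s(w,u)$ as $w$ goes from
the root down to $u$, and keep only the first occurrence of each state. Call
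this list $\Lambda(u)$, and say that its $r$-th entry has \emph{rank} $r$ at
$u$.

If $u'$ is a child of $u$, then $\Lambda(u')$ is obtained from $\Lambda(u)$ by
applying $a(u)$ to every entry, appending $s_0$, and again keeping only first
occurrences. Hence $\Lambda(u')$ depends only on the pair $(\Lambda(u),a(u))$,
and
\begin{equation}\label{eq:rank}
  \text{if $s$ has rank $r$ at $u$, then $s\cdot a(u)$ has rank at most $r$ at $u'$.}
\end{equation}

The pair $(\Lambda(u),a(u))$ has finitely many possible values, and having a
given value is an \FO property of the trace of $[\varepsilon,u]$. Indeed,
``$s(w,u)=s$'' is first-order by Remark~\ref{rem:reach}. A state $s$ occurs in
$\Lambda(u)$ iff $s(w,u)=s$ for some $w$. It precedes another entry $s'$ iff,
for some such $w$, no $w'\le w$ has $s(w',u)=s'$. By
Theorem~\ref{thm:words}(c), every condition on $(\Lambda(u),a(u))$ is therefore
expressed by a pure past formula over $\vec\beta$. Putting $\E$ before each $\Y$
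and $\Si$ makes it a \PolPCTL formula. In particular, for $1\le r'\le r\le|S|$,
there are \PolPCTL formulae which say that $\Lambda(u)$ has an $r$-th entry $s$
and that, respectively,
\begin{align*}
  \mathit{init}_r&:\quad s=s_0,\\
  \mathit{fin}_r&:\quad s\cdot a(u)\in S_f,\\
  \mathit{go}_{r,r'}&:\quad s\cdot a(u)\text{ has rank $r'$ at the children of $u$.}
\end{align*}
Define, by induction on $r$,
\[
  \Phi_r\;=\;\E\Big(\mathit{go}_{r,r}\ \U\
  \Big(\mathit{fin}_r\lor\bigvee_{r'<r}\big(\mathit{go}_{r,r'}\land\E\X\,\Phi_{r'}\big)\Big)\Big).
\]
By~\eqref{eq:rank}, the trace of a path $u_0\dots u_n$ leads from the state of
rank $r$ at $u_0$ into $S_f$ iff there are $r=r_0\ge r_1\ge\dots\ge r_n$ such
that $\mathit{go}_{r_i,r_{i+1}}$ holds at $u_i$ for all $i<n$ and
$\mathit{fin}_{r_n}$ holds at $u_n$. Cut such a sequence at its first strict
decrease, if there is one. Induction on $r$ then shows that $\Phi_r$ holds at
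$u_0$ iff such a path exists. Since $s_0$ occurs in every list,
$\op{K}\vec\beta$ is expressed by $\bigvee_r(\mathit{init}_r\land\Phi_r)$.
\end{proof}

\subsection{Polarised CTL$^*$}

The normal form \PolCTLs needs one more fact about words. This subsection is not
used for the automata.

\begin{lem}[\cite{CMP92}]\label{lem:cosafe}
Given a pure past formula $\pi$, one can construct a \cosafeLTL formula that
agrees with $\F\pi$ at the first position of every $\omega$-word.
\end{lem}

\begin{proof}
We prove this for every \emph{positive} formula, meaning one built from pure
past formulae with $\land,\lor,\X,\U$. We may assume that the only past operator
is $\gamma\sSi\eta=\Y(\gamma\Si\eta)$, since $\Y\eta\equiv\bot\sSi\eta$ and
$\gamma\Si\eta\equiv\eta\lor(\gamma\land(\gamma\sSi\eta))$. We use induction on
the number of distinct $\sSi$-subformulae. If there are none, it suffices to
push negations down to the propositions.

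Otherwise, let $B=\gamma\sSi\eta$ be a longest one. Put $e_1=\eta$,
$e_0=\neg\eta\land\neg\gamma$ and $e=e_0\lor e_1$. If $e_c$ holds at a position,
then $B$ has truth value $c$ at the next one. If $e$ fails, then $B$ keeps its
value. Cut the word into \emph{blocks} after each position that satisfies $e$,
so that $B$ is constant on each block.

For each positive subformula $\psi$ and $c\in\{0,1\}$, we define a positive
formula $\psi^c$ that agrees with $\psi$ wherever $B$ has value $c$. If $\psi$
is pure past, then $B$ occurs in it only under Boolean connectives, and we
replace $B$ by the constant $c$. The translation commutes with $\land$ and
$\lor$. For a pair of formulae $\xi^0,\xi^1$, write
$\N\xi=(e_0\land\X\xi^0)\lor(e_1\land\X\xi^1)$. This says that a block ends here
and that the appropriate $\xi^c$ holds at the start of the next one. Put
\begin{align*}
  (\X\psi)^c&=(\neg e\land\X\psi^c)\lor\N\psi,\\
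  (\psi\U\chi)^c&=\mathit{done}^c\lor\Big(\mathit{pass}^c\land
     \big((\neg e\lor\N\,\mathit{pass})\U\N\,\mathit{done}\big)\Big),
\end{align*}
where $\mathit{done}^c=(\psi^c\land\neg e)\U\chi^c$ and
$\mathit{pass}^c=(\psi^c\land\neg e)\U(\psi^c\land e)$. Where $B$ has value $c$,
the formula $\mathit{done}^c$ says that $\psi\U\chi$ is fulfilled within the
current block, and $\mathit{pass}^c$ says that this block is finite and $\psi$
holds on all the rest of it. Now $\psi\U\chi$ is fulfilled in a later block iff
the rest of the current block and all intermediate blocks are passed, and that
later block is done. This is what the second disjunct says.

The translation removes $B$ and creates no new $\sSi$-subformula. Since $B$ is
false at the first position, we take $c=0$ and apply the inductive hypothesis.
\end{proof}

\begin{thm}\label{thm:nf}
\CTLsf and \PolCTLs can be translated into each other, preserving truth at every
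node.
\end{thm}

\begin{proof}
Both translations are by structural induction. Let $\pi$ be a pure past formula
that defines $K$. Every finite path extends to an infinite one. So
$\op{K}\vec\beta$ holds at $u$ iff the $\vec\beta$-trace of some infinite path
from $u$, taken as an $\omega$-word on its own, satisfies $\F\pi$. Apply
Lemma~\ref{lem:cosafe}, substitute the translations of the $\beta_i$ for the
propositions, and prefix $\E$.

Conversely, let $\psi$ be built from state formulae with $\land,\lor,\X,\U$. By
induction on $\psi$, truth at a position of an infinite path implies truth there
on all sufficiently long prefixes, and truth on some prefix implies truth on the
whole path. Hence $\E\psi$ can be replaced by $\E^f\psi$.
\end{proof}

\section{Graded tree automata}\label{sec:gta}

\subsection{Automata and runs}

A \emph{two-way graded tree automaton} is a tuple
$\langle Q,\Sigma,\delta,q_I,F\rangle$, with $Q$ finite, $q_I\in Q$ and
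$F\subseteq Q$. The function $\delta$ maps a state, a letter, and a flag telling
whether the current node is the root, to a positive Boolean combination of
\emph{atoms} $(\Diamond_k,q)$, $(\Box_k,q)$ and $(\Uparrow,q)$. Here $q\in Q$
and $k\ge1$, and the subscript $1$ is omitted. For a node $v$ of an input tree
$t$, we write $\delta(q,v)$ for the transition that applies at $v$. The
automaton is \emph{one-way} if it uses neither $\Uparrow$ nor the flag.

A \emph{configuration} is a pair of a state and a node. A set $Z$ of
configurations \emph{satisfies at $v$} the atom
\begin{itemize}
\item $(\Diamond_k,q)$ if $(q,v')\in Z$ for at least $k$ children $v'$ of $v$;
\item $(\Box_k,q)$ if $(q,v')\notin Z$ for fewer than $k$ children $v'$ of $v$;
\item $(\Uparrow,q)$ if $v$ has a parent $v'$ and $(q,v')\in Z$.
\end{itemize}
A \emph{run} is a tree labelled by configurations in which, for each node
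labelled $(q,v)$, the labels of its children satisfy $\delta(q,v)$ at $v$. Runs
may have leaves; in~\cite{BDM26a} these are padded with accepting runs, which
makes no difference. A run is \emph{accepting} if each of its infinite branches
visits $F$ infinitely often. Let $\Acc$ be the set of root labels of accepting
runs. The tree $t$ is \emph{accepted} if $(q_I,\varepsilon)\in\Acc$.

Call a combination of atoms \emph{true at $v$} if $\Acc$ satisfies it at $v$.
Subtrees of accepting runs are accepting runs, and accepting runs can be joined
under a new root whose transition they satisfy. Hence
\begin{equation}\label{eq:unfold}
  (q,v)\in\Acc\quad\text{iff}\quad\delta(q,v)\text{ is true at }v.
\end{equation}

\subsection{Polarised hesitant tree automata}

\begin{defi}[\cite{BDM26a}]
A \emph{two-way \PHTA} is an automaton as above whose states are partitioned
into linearly ordered \emph{components}. The transitions from a component $P$
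mention only states in $P$ or below it; atoms with a state below $P$ are called
\emph{lower}. Each $P$ has one of the following types, where $q'$ ranges over
$P$ and $C$ over sets of lower atoms.
\begin{itemize}
\item \emph{Transient}: in disjunctive normal form, the transitions from $P$
have only clauses $\bigwedge C$.
\item \emph{Existential}: in disjunctive normal form, they have only clauses
$\bigwedge C$ and $(\Diamond,q')\land\bigwedge C$. Moreover,
$P\cap F=\emptyset$.
\item \emph{Universal}: in conjunctive normal form, they have only clauses
$\bigvee C$ and $(\Box,q')\lor\bigvee C$. Moreover, $P\subseteq F$.
\item \emph{Upward}: in disjunctive normal form, they have only clauses
$\bigwedge C$ and $(\Uparrow,q')\land\bigwedge C$.
\end{itemize}
Without the qualifier ``two-way'', an \PHTA is one-way and has no upward
components.
\end{defi}

We take the transitions to be given in these normal forms. The set $C$ is the
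\emph{annotation} of a clause. The \emph{target} of the clause is $q'$, or a
special symbol $\exit$ if the clause has only lower atoms. An annotation of a
non-universal component is \emph{active} at $v$ if all its atoms are true at
$v$. An annotation of a universal component is \emph{active} at $v$ if all its
atoms are false at $v$.

Let $q\in P$. An \emph{escape} from $(q,v)$ is a finite sequence of
configurations $(q_0,v_0),\dots,(q_n,v_n)$, starting with $(q,v)$ and with all
$q_i\in P$, such that:
\begin{itemize}
\item each $v_{i+1}$ is a child of $v_i$, or its parent if $P$ is upward;
\item for $i\le n$, the transition $\delta(q_i,v_i)$ has a clause with target
$q_{i+1}$ whose annotation is active at $v_i$, where $q_{n+1}=\exit$.
\end{itemize}

\begin{lem}\label{lem:escape}
Let $q\in P$. If $P$ is not universal, then $(q,v)\in\Acc$ iff there is an
escape from $(q,v)$. If $P$ is universal, then $(q,v)\in\Acc$ iff there is none.
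\end{lem}

\begin{proof}
Given an escape, apply~\eqref{eq:unfold} backwards along it. If $P$ is not
universal, each of its clauses is true, so all its configurations are in $\Acc$.
If $P$ is universal, each of its clauses is false, so none of its configurations
is in $\Acc$.

Next, let $P$ be non-universal and take an accepting run from $(q,v)$. The
labels of the children of its root satisfy some clause of $\delta(q,v)$. They
lie in $\Acc$, so the annotation of that clause is active. Unless the target is
$\exit$, move to a child that witnesses the remaining atom, and repeat. This
process stops, because an existential component avoids $F$ and a node has
finitely many ancestors. It therefore yields an escape.

Finally, let $P$ be universal, and let $Z$ be the set of configurations with
state in $P$ that have no escape. Take $(q,v)\in Z$ and a clause of
$\delta(q,v)$. If none of its lower atoms is true at $v$, its annotation is
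active. Its target must then be some $q'\in P$, with $(q',v')\in Z$ for every
child $v'$ of $v$. In either case $Z\cup\Acc$ satisfies the clause at $v$. We
can thus grow a run from any element of $Z$, using only labels in $Z\cup\Acc$,
and attaching an accepting run as soon as a label is outside $Z$. An infinite
branch either stays in $P\subseteq F$ or ends in an attached run. Hence
$Z\subseteq\Acc$.
\end{proof}

\begin{rem}\label{rem:scheme}
To translate an automaton into \FO, we define ``$(q,x)\in\Acc$'' by a formula
$\varphi_q(x)$, by induction on the component $P$ of $q$. We then assert
$\varphi_{q_I}$ at the root. Since \FO can define the child relation and count
up to $k$, the inductive hypothesis makes the truth of lower atoms
\FO-definable, and so also the activity of annotations. By
Lemma~\ref{lem:escape}, it only remains to define the existence of an escape
from $(q,x)$.
\end{rem}

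\section{Automaton-based characterisation of \PolPCTL}\label{sec:linear}

A two-way \PHTA is \emph{linear} if all its components are singletons.

\begin{thm}\label{thm:fromlin}
Every two-way linear \PHTA can be translated into an equivalent \FO sentence.
\end{thm}

\begin{proof}
We follow Remark~\ref{rem:scheme} with $P=\{q\}$. Let $\mathit{stay}(z)$ (resp.,
$\mathit{leave}(z)$) say that $\delta(q,z)$ has a clause with target $q$ (resp.,
$\exit$) whose annotation is active at $z$. These are \FO formulae, by a case
distinction on the label of $z$ and on whether $z$ is the root. An escape from
$(q,x)$ exists iff
\[
  \exists y\,\big(x\le y\land\mathit{leave}(y)\land
  \forall z\,(x\le z<y\to\mathit{stay}(z))\big),
\]
with the order reversed if $P$ is upward.
\end{proof}

\begin{thm}\label{thm:tolin}
Every \PolPCTL formula $\varphi$ can be translated into an equivalent two-way
linear \PHTA.
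\end{thm}

\begin{proof}
For each subformula $\alpha$, take two states $q_\alpha$ and $\bar q_\alpha$,
with the transitions $\theta_\alpha$ and $\bar\theta_\alpha$ below. Here
$\sigma$ is the current letter, and a condition in brackets stands for its truth
value.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\alpha&\theta_\alpha&\bar\theta_\alpha\\\hline
p&[p\in\sigma]&[p\notin\sigma]\\
\neg\beta&\bar\theta_\beta&\theta_\beta\\
\beta\lor\gamma&\theta_\beta\lor\theta_\gamma&\bar\theta_\beta\land\bar\theta_\gamma\\
\D^k\beta&(\Diamond_k,q_\beta)&(\Box_k,\bar q_\beta)\\
\E\Y\beta&(\Uparrow,q_\beta)&[\text{root}]\lor(\Uparrow,\bar q_\beta)\\
\E(\beta\U\gamma)&\theta_\gamma\lor(\theta_\beta\land(\Diamond,q_\alpha))
  &\bar\theta_\gamma\land(\bar\theta_\beta\lor(\Box,\bar q_\alpha))\\
\E(\beta\Si\gamma)&\theta_\gamma\lor(\theta_\beta\land(\Uparrow,q_\alpha))
  &\bar\theta_\gamma\land(\bar\theta_\beta\lor[\text{root}]\lor(\Uparrow,\bar q_\alpha))
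\end{array}
\]
Order the states compatibly with the subformula relation. For an until formula,
$q_\alpha$ is existential and $\bar q_\alpha$ is universal. For a since formula,
both are upward. All other states are transient. The initial state is
$q_\varphi$, and $F$ consists of the universal states.

We show by induction that $(q_\alpha,v)\in\Acc$ iff $\alpha$ holds at $v$, and
that $(\bar q_\alpha,v)\in\Acc$ iff $\alpha$ fails at $v$. The first five rows
follow from~\eqref{eq:unfold}. So does the last, by a further induction on the
depth of $v$. In the until row, the escapes from $(q_\alpha,v)$ and those from
$(\bar q_\alpha,v)$ both follow exactly the paths from $v$ that witness
$\beta\U\gamma$. Lemma~\ref{lem:escape} gives the claim.
\end{proof}

Theorems~\ref{thm:fo}, \ref{thm:past}, \ref{thm:tolin} and~\ref{thm:fromlin}
form a cycle. With Theorem~\ref{thm:nf}, they give the following.

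\begin{cor}\label{cor:five}
\FO, \CTLsf, \PolCTLs, \PolPCTL and two-way linear \PHTA are effectively
equivalent.
\end{cor}

\section{Automaton-based characterisation of CTL$^*$ over finite paths}\label{sec:visible}

In this section automata are one-way, so the truth of an atom at a node depends
only on the subtree of that node. Two atoms are \emph{complementary} if exactly
one of them is true at the root of each tree, and hence at each node of each
tree.

\begin{defi}[\cite{BBMP24,BDM26a}]
Let $P$ be a non-transient component of an \PHTA. Its \emph{linearisation} is
the word automaton with states $P\cup\{\exit\}$ that moves from $q\in P$ to $q'$
on the letter $(\sigma,C)$ whenever $\delta(q,\sigma)$ has a clause with
annotation $C$ and target $q'$. The state $\exit$ loops on every letter. The
component is \emph{visible} if, for any two distinct annotations $C,C'$ of its
clauses, some $\theta\in C$ and $\theta'\in C'$ are complementary. An \PHTA is
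\emph{counter-free visible} if each non-transient component is visible and has a
counter-free linearisation.
\end{defi}

\begin{thm}\label{thm:fromvis}
Every counter-free visible \PHTA can be translated into an equivalent \FO
sentence.
\end{thm}

\begin{proof}
We follow Remark~\ref{rem:scheme}. Transient components are handled
by~\eqref{eq:unfold}, so let $P$ be non-transient. Complementary atoms are never
both true or both false, so at most one annotation of $P$ is active at any node.
Give a node with label $\sigma$ the letter $(\sigma,C)$ if $C$ is active there.
If no annotation is active, give it a fresh letter that has no transitions. This
assignment is \FO-definable. An escape from $(q,x)$ exists iff, for some
$y\ge x$, the letters on $[x,y]$ lead from $q$ to $\exit$ in the linearisation.
This is first-order by Remark~\ref{rem:reach}.
\end{proof}

\begin{thm}\label{thm:tovis}
Every \CTLsf formula $\varphi$ can be translated into an equivalent counter-free
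visible \PHTA.
\end{thm}

\begin{proof}
We start with no states and repeatedly add components on top, which does not
affect the earlier ones. We also keep a growing set of disjoint pairs of
complementary atoms, called \emph{tests}. A \emph{profile} is a set $C$
consisting of one atom from each test, and $\bar C$ is the opposite profile. At
each node exactly one profile $C$ has only true atoms, and $\bar C$ is then the
unique profile with only false atoms. A component whose annotations are all
profiles of the current tests is visible.

Call a formula \emph{readable} if it agrees, at all nodes of all trees, with a
Boolean combination of propositions and atoms from tests. A pair $(\sigma,C)$ of
a letter and a profile gives this combination a truth value. For a readable
$\beta$, we may therefore add a fresh transient state $q_\beta$ with
\[
  \delta(q_\beta,\sigma)=\bigvee\big\{\textstyle\bigwedge C\ :\
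  (\sigma,C)\text{ makes $\beta$ true}\big\}.
\]
By~\eqref{eq:unfold}, $(q_\beta,v)\in\Acc$ iff $\beta$ holds at $v$. It thus
suffices to make $\varphi$ readable and to take $q_\varphi$ as the initial
state.

We make the subformulae of $\varphi$ readable from the inside out. Propositions
and Boolean connectives need no work. For $\D^k\beta$, add $q_\beta$,
$q_{\neg\beta}$ and the test $\{(\Diamond_k,q_\beta),(\Box_k,q_{\neg\beta})\}$.

Consider $\op{K}\vec\beta$. Since the $\beta_i$ are readable, the
$\vec\beta$-letter of a node is a function $a(\sigma,C)$ of its label and its
true profile. Add a fresh copy of $S$ as an existential component. Add another
copy $\bar S=\{\bar s:s\in S\}$ as a universal component, and put its states in
$F$. Their transitions are
\begin{align*}
  \delta(s,\sigma)&=\bigvee_C\Big(\big(\Diamond,\,s\cdot a(\sigma,C)\big)\land\bigwedge C\Big),\\
  \delta(\bar s,\sigma)&=\bigwedge_C\Big(\big(\Box,\,\overline{s\cdot a(\sigma,C)}\big)\lor\bigvee\bar C\Big),
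\end{align*}
where $C$ ranges over the current profiles, and where the first atom of a clause
is \emph{omitted} if $s\cdot a(\sigma,C)\in S_f$.

The annotations are profiles, so both components are visible. Their
linearisations are the same up to renaming. Until it reaches $\exit$, the
linearisation of $S$ on a word $w$ follows the deterministic automaton for $K$
on the letterwise image $a(w)$. Suppose that $w^n$ labels a loop at $s\in S$.
Then $s\cdot a(w)^n=s$, hence $s\cdot a(w)=s$, and the first $|w|$ steps of the
loop already return to $s$. So both linearisations are counter-free.

The escapes from $(s,v)$ and from $(\bar s,v)$ both run the automaton for $K$
from $s$ along a path from $v$, up to its first transition into $S_f$. By
Lemma~\ref{lem:escape},
\[
  (s,v)\in\Acc\quad\text{iff}\quad
  \op{K_s}\vec\beta\text{ holds at }v\quad\text{iff}\quad
  (\bar s,v)\notin\Acc.
\]
We may thus add the tests $\{(\Diamond,s),(\Box,\bar s)\}$ for all $s\in S$.
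By~\eqref{eq:unfold}, $\op{K}\vec\beta$ holds at $v$ iff $\delta(s_0,v)$ is true
at $v$. All atoms in the transitions from $s_0$ now belong to tests, so
$\op{K}\vec\beta$ is readable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:five} covers five of the formalisms.
Theorems~\ref{thm:tovis} and~\ref{thm:fromvis} place counter-free visible \PHTA
between \CTLsf and \FO. Every construction is explicit, apart from the calls to
Theorem~\ref{thm:words}, which is effective.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have derived the equivalences of~\cite{BDM26a} from the theory of finite
words. We have made no attempt to optimise the size of the translations. The
proof has two further consequences.

\para{Finite trees.}
In~\cite[Section~8]{BDM26a}, the authors ask for a characterisation of \FO over
finite trees by alternating automata. With the definitions given here, the
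absence of leaves is needed only in Theorem~\ref{thm:nf}. Hence the five
formalisms other than \PolCTLs remain equivalent over trees that may have
leaves, and also over finite trees, with complementarity of atoms understood
over the class considered. This does not address the harder question, raised in
the same place, of a characterisation by deterministic automata.

\para{Formulae with a free variable.}
By the proof of Theorem~\ref{thm:fo} and by Lemma~\ref{lem:spine}, an \FO
formula $\varphi(x)$ holds at $v$ iff the $\vec\gamma$-trace of
$[\varepsilon,v]$ lies in an \FO-definable language, for suitable \CTLsf
formulae $\vec\gamma$. Theorems~\ref{thm:words}(c) and~\ref{thm:past} turn this
condition into a \PolPCTL formula evaluated at $v$. So the same argument gives
the expressive completeness of \PolPCTL at all nodes, and not only at the root.

\end{document}
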